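\documentclass[journal]{IEEEtran}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\dotex}{{\frac{d}{dt}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bket}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\text{Tr}\left(#1\right)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hrho}{\widehat\rho}

\begin{document}

\title{A one-step slow/fast reduction for Lindblad-Kossakowski differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum system with several ground states and one excited
state whose lifetime is of order $\epsilon$. Mirrahimi and Rouchon
showed that a master equation on the ground states approximates its
density matrix to order $\epsilon$ on times of order $1/\epsilon$, and
that it also gives the photo-detection signal. We give a short proof
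of this theorem. Conjugating the slow solution by $1-2\imath H/\Gamma$,
where $H$ is the Hamiltonian and $\Gamma$ the total decay rate, yields
a solution of the original equation up to an explicit remainder of
order $\epsilon^2$. The state estimate follows by integrating this
remainder, and the output estimate from two damped linear equations.
The constants are explicit and independent of the number of levels.
We interpret the conjugation as a short delay, which extends the proof
to time-varying controls.
\end{abstract}

\section{Introduction}\label{sec:intro}

In optical pumping and coherent population trapping, an excited state
decays much faster than the ground states evolve. Mirrahimi and
Rouchon~\cite{MR} eliminated this state and obtained a slow master
equation of Lindblad-Kossakowski type. If $\epsilon$ is the ratio of
the two time-scales, their Theorem~1 says that
\begin{itemize}
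\item the slow and exact density matrices stay $O(\epsilon)$ apart on
times of order $1/\epsilon$;
\item the rate of emitted photons can be read from the slow density
matrix with an error $O(\epsilon^2)$.
\end{itemize}
Their proof puts the system in Tikhonov form, invokes the invariant
manifold theory of~\cite{Fen}, expands the manifold to second order,
and ends with a Gronwall argument.

The reduction has since been widely generalized. Effective Hamiltonians
and jump operators are derived in~\cite{RS,ASR}. Long-time error bounds
are obtained in~\cite{ZMC} from perturbation series for spectral
projections, and in~\cite{BFNPY} by iterated integration by parts. The
most elementary treatment we know is that of Carlen, Huse and
Lebowitz~\cite{CHL}, for bipartite systems. It relies on trace-norm
contraction, and combines a bound on the fast component with a separate
comparison for the projected dynamics. All these error bounds involve
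the spectral projection of the fast super-operator and its generalized
inverse.

This note proves the theorem of~\cite{MR} from a single matrix
identity, equation~\eqref{eq:key} below. Let $\Gamma$ be the total
decay rate, $\tau=2/\Gamma$, and
$$
W=1-\imath\tau H .
$$
The slow equation turns out to be \emph{exactly} the original one with
each jump operator $Q_k$ replaced by $Q_kW$. Since $W$ commutes with
$H$ and is unitary up to $O(\epsilon^2)$, conjugation by $W$ almost
undoes this replacement. No super-operator is inverted, and no invariant
manifold, second-order corrector or Gronwall lemma is needed. The
estimate on the density matrix does not even use the stability of the
fast dynamics. The argument is specific to the model of~\cite{MR} and
does not replace the general theories above.

Three ingredients have precedents. Integrating a remainder against a
trace-norm contraction is standard, and we use it as in~\cite{CHL}.
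Azouit, Sarlette and Rouchon~\cite{ASR} describe the slow manifold to
first order by a conjugation, generated by the off-diagonal blocks of
$H$. Albert, Noh and Reiter~\cite{ANR} note that a Hamiltonian coupling
to the excited states can cancel against a perturbation of the jump
operators, which is the mechanism behind~\eqref{eq:tilt}. What we have
not found elsewhere is the use of the \emph{whole} Hamiltonian in the
conjugation, and the resulting identity~\eqref{eq:key}.

Section~\ref{sec:model} recalls the two master equations.
Section~\ref{sec:adi} derives the identity and proves
Theorem~\ref{thm:main}. Section~\ref{sec:phys} interprets $W$ and treats
time-varying controls, and Section~\ref{sec:ex} checks the formulas on a
two-level system. For completeness, the contraction property is proved
in the Appendix.

\section{The two time-scale master equation}\label{sec:model}

We take $\hbar=1$. The Hilbert space has an orthonormal basis
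$\ket{g_1},\ldots,\ket{g_N},\ket e$, and we set $P=\ket e\bra e$ and
$Q_k=\ket{g_k}\bra e$. The decay rates are $\overline\Gamma_k/\epsilon$,
with $\overline\Gamma_k\geq0$ and
$\overline\Gamma=\sum_k\overline\Gamma_k>0$. The Hamiltonian $H$ is any
Hermitian matrix, constant until Section~\ref{sec:phys}. With
$\{X,Y\}=XY+YX$, the density matrix $\rho$ and the output $y$ obey
\begin{align}
\dotex\rho&=-\imath[H,\rho]+\sum_{k=1}^N
\frac{\overline\Gamma_k}{2\epsilon}
\left(2Q_k\rho Q_k^\dag-\{Q_k^\dag Q_k,\rho\}\right),
\label{eq:full}\\
y&=\frac{\overline\Gamma}{\epsilon}\,\tr{P\rho}.\notag
\end{align}
The slow model of~\cite{MR} governs a density matrix $\rho_s$ on the
span of the $\ket{g_k}$, so that $P\rho_s=\rho_sP=0$. It reads
\begin{align}
\dotex\rho_s&=-\imath[\overline H,\rho_s]+2\epsilon\sum_{k=1}^N
\overline\Gamma_k\left(2\overline Q_k\rho_s\overline Q_k^\dag
-\{\overline P,\rho_s\}\right),\label{eq:slow}\\
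y_s&=4\epsilon\,\overline\Gamma\,\tr{\overline P\rho_s},\notag
\end{align}
where
$$
\overline H=(1-P)H(1-P),\quad
\overline Q_k=\frac{(1-P)Q_kH(1-P)}{\overline\Gamma},
$$
and $\overline P=\overline Q_k^\dag\overline Q_k$ does not depend on $k$.

Adding a multiple of the identity to $H$ affects neither model, so we
assume $\bket{e|H|e}=0$. Then $\overline Q_k=Q_kH/\overline\Gamma$ and
$\overline P=HPH/\overline\Gamma^2$. In terms of the time $\tau$ and the
density matrix $\sigma$ given by
$$
\tau=\frac{2\epsilon}{\overline\Gamma},\qquad
\sigma=\sum_{k=1}^N\frac{\overline\Gamma_k}{\overline\Gamma}
\ket{g_k}\bra{g_k},
$$
the two models become
\begin{align}
\dotex\rho&=\LL(\rho):=-\imath[H,\rho]+\frac2\tau\tr{P\rho}\sigma
-\frac1\tau\{P,\rho\},\label{eq:full2}\\
\dotex\rho_s&=-\imath[\overline H,\rho_s]+y_s\,\sigma
-\tau\{HPH,\rho_s\},\label{eq:slow2}
\end{align}
with $y=\frac2\tau\tr{P\rho}$ and $y_s=2\tau\tr{HPH\rho_s}$.

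We write $\|\cdot\|$ for the Euclidean and operator norms, and
$\|\cdot\|_1$ for the trace norm. The norm $|X|=\sqrt{\tr{X^\dag X}}$
used in~\cite{MR} satisfies $|X|\leq\|X\|_1\leq\sqrt{N+1}\,|X|$.
Finally, we put
$$
h=\|H\|,\qquad \eta=\tau h=O(\epsilon),
$$
and take $\epsilon$ small enough that $\eta\leq1$.

\section{Slow/fast reduction by conjugation}\label{sec:adi}

Define
$$
W=1-\imath\tau H,\qquad \hrho=W\rho_sW^\dag .
$$
Since $P\rho_s=0$, we have
\begin{equation}\label{eq:PW}
PW\rho_s=-\imath\tau PH\rho_s .
\end{equation}
This has two consequences. First, the slow output is the true output map
evaluated at $\hrho$:
\begin{equation}\label{eq:ys}
\frac2\tau\tr{P\hrho}=2\tau\tr{PH\rho_sHP}=y_s .
\end{equation}
Second, multiplying~\eqref{eq:PW} on the left by $W^\dag/\tau$ and using
$\overline H\rho_s=H\rho_s-PH\rho_s$, we get
$$
\imath H\rho_s+\frac1\tau W^\dag PW\rho_s
=\imath\overline H\rho_s+\tau HPH\rho_s .
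$$
Together with its adjoint, this relation turns~\eqref{eq:slow2} into
\begin{equation}\label{eq:tilt}
\dotex\rho_s=-\imath[H,\rho_s]+y_s\,\sigma
-\frac1\tau\{W^\dag PW,\rho_s\}.
\end{equation}
Now multiply~\eqref{eq:tilt} by $W$ on the left and by $W^\dag$ on the
right. As $W$ commutes with $H$,
\begin{multline*}
\dotex\hrho=-\imath[H,\hrho]+y_s\,W\sigma W^\dag\\
-\frac1\tau\left(WW^\dag P\hrho+\hrho PWW^\dag\right).
\end{multline*}
With $WW^\dag=1+\tau^2H^2$ and~\eqref{eq:ys}, this is the exact identity
\begin{equation}\label{eq:key}
\begin{aligned}
\dotex\hrho&=\LL(\hrho)+r,\\
r&=y_s\left(W\sigma W^\dag-\sigma\right)
-\tau\left(H^2P\hrho+\hrho PH^2\right).
\end{aligned}
\end{equation}

Each term of the Hermitian matrix $r$ has two factors of order
$\epsilon$. Indeed, for any density matrix $X$,
\begin{equation}\label{eq:close}
\|WXW^\dag-X\|_1=\|-\imath\tau[H,X]+\tau^2HXH\|_1\leq3\eta .
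\end{equation}
Moreover $0\leq y_s\leq2h\eta$, while~\eqref{eq:PW} and $\|W\|\leq2$
give $\|P\hrho\|_1\leq2\eta$. Hence
\begin{equation}\label{eq:r}
\|r\|_1\leq 2h\eta\cdot3\eta+2\tau h^2\cdot2\eta=10h\eta^2 .
\end{equation}
The approximation theorem follows from this bound.

\begin{thm}\label{thm:main}
Let the density matrices $\rho$ and $\rho_s$ solve~\eqref{eq:full}
and~\eqref{eq:slow}, and set
\begin{align*}
E(t)&=\|\rho(0)-\rho_s(0)\|_1+6\eta+10h\eta^2t,\\
B&=|y(0)-y_s(0)|+4h\,\big\|(\rho(0)-\hrho(0))\ket e\big\| .
\end{align*}
Then, for all $t\geq0$,
\begin{align}
\|\rho(t)-\rho_s(t)\|_1&\leq E(t),\label{eq:state}\\
|y(t)-y_s(t)|&\leq 8h\eta\,E(t)+Be^{-t/\tau}.\label{eq:out}
\end{align}
In particular, suppose that $|\rho(0)-\rho_s(0)|=O(\epsilon)$ and fix
$T>0$. Then
$$
|\rho(t)-\rho_s(t)|=O(\epsilon)
$$
uniformly for $0\leq t\leq T/\epsilon$, and
\begin{equation}\label{eq:outO}
y(t)=4\epsilon\,\overline\Gamma\,\tr{\overline P\rho_s(t)}+O(\epsilon^2)
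\end{equation}
uniformly for $2\tau\log(1/\epsilon)\leq t\leq T/\epsilon$. If
$B=O(\epsilon^2)$, then~\eqref{eq:outO} holds on all of
$[0,T/\epsilon]$.
\end{thm}

\begin{rem}
In~\cite{MR}, formula~\eqref{eq:outO} is derived on the slow manifold
and stated without a time range. The expansions of that manifold given
there say that $\rho\ket e=\imath\tau\rho_sH\ket e+O(\epsilon^2)$ and
$y=y_s+O(\epsilon^2)$. Since
$\hrho\ket e=\imath\tau\rho_sH\ket e+O(\epsilon^2)$, initial data of
this kind have $B=O(\epsilon^2)$, and~\eqref{eq:outO} holds from $t=0$.
For general data an initial layer must be excluded:
$\rho(0)=\rho_s(0)$ gives $y(0)=0$, whereas $y_s(0)$ is in general of
order $\epsilon$. This transient is visible in the simulations
of~\cite{MR}.
\end{rem}

\begin{proof}
By~\eqref{eq:key}, the Hermitian matrix $\Delta=\rho-\hrho$ solves
\begin{equation}\label{eq:Delta}
\dotex\Delta=\LL(\Delta)-r .
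\end{equation}
The flow of $\LL$ contracts the trace norm (see~\eqref{eq:contr} in the
Appendix). So~\eqref{eq:close} and~\eqref{eq:r} give
$$
\|\Delta(t)\|_1\leq\|\Delta(0)\|_1+10h\eta^2t\leq E(t)-3\eta .
$$
One more use of~\eqref{eq:close} proves~\eqref{eq:state}.

For the output, put $u=\Delta\ket e$ and $p=\bket{e|\Delta|e}$, so that
$y-y_s=2p/\tau$ by~\eqref{eq:ys}. Since $\sigma\ket e=0$,
equation~\eqref{eq:Delta} yields
\begin{align*}
\dotex u&=-\frac{1+P}{\tau}\,u-\left(\imath[H,\Delta]+r\right)\ket e,\\
\dotex p&=-\frac2\tau\,p+2\,\text{Im}\left(\bra eHu\right)-\bket{e|r|e}.
\end{align*}
Fix $t$ and write $E=E(t)\geq6\eta$. On $[0,t]$ the forcing term of the
first equation has norm at most $2h(E-3\eta)+10h\eta^2\leq3hE$. As
$1+P\geq1$,
$$
\|u(s)\|\leq\|u(0)\|e^{-s/\tau}+3\eta E,\qquad 0\leq s\leq t .
$$
The forcing term of the second equation is then bounded by
$2h\|u(s)\|+10h\eta^2\leq2h\|u(0)\|e^{-s/\tau}+8h\eta E$. Integrating
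against $e^{-2(t-s)/\tau}$, we obtain
$$
\frac2\tau|p(t)|\leq\frac2\tau|p(0)|e^{-2t/\tau}
+4h\|u(0)\|e^{-t/\tau}+8h\eta E,
$$
which implies~\eqref{eq:out}.

Finally, if $|\rho(0)-\rho_s(0)|=O(\epsilon)$, then
$E(T/\epsilon)=O(\epsilon)$ and
$B\leq(2/\tau+4h)\|\Delta(0)\|_1=O(1)$. Since
$e^{-t/\tau}\leq\epsilon^2$ for $t\geq2\tau\log(1/\epsilon)$, the
remaining assertions follow.
\end{proof}

In practice, one integrates the slow equation and forms
$W\rho_sW^\dag$. This matrix restores the optical coherences and the
excited population, and the original output map applied to it returns
exactly $y_s$.

\section{Physical interpretation}\label{sec:phys}

Equation~\eqref{eq:tilt} is the original master equation with $Q_kW$ in
place of $Q_k$. For the laser-driven Hamiltonian of~\cite{MR},
$$
H=\sum_{k=1}^N\left(\delta_k\ket{g_k}\bra{g_k}
+\Omega_k\ket{g_k}\bra e+\Omega_k^*\ket e\bra{g_k}\right),
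$$
we find $Q_kW=\ket{g_k}\bra f$ with
$$
\ket f=\ket e+\imath\tau\sum_{l=1}^N\Omega_l\ket{g_l}.
$$
Thus the emitting state is slightly tilted towards the bright state. The
tilt is just the one that cancels the laser excitation out of the ground
states.

Moreover $W=e^{-\imath\tau H}+O(\epsilon^2)$. So $\hrho$ is, to this
order, the slow state propagated by $H$ during the lifetime $\tau$ of
the optical coherences. This suggests comparing $\hrho(t)$ with
$\rho(t+\tau)$, and doing so extends the proof to time-varying controls.

Let $H(t)$ be of class $C^2$, with $H$, $\dot H$ and $\ddot H$ bounded
uniformly in $t$ and $\epsilon$, and normalized by $\bket{e|H(t)|e}=0$.
Write $\LL_t$ for the generator at time $t$, and suppose that
$\rho(0)-\rho_s(0)=O(\epsilon)$. The right-hand side of~\eqref{eq:key}
gains the term
$$
\dot W\rho_sW^\dag+W\rho_s\dot W^\dag
=-\imath\tau[\dot H,\hrho]+O(\epsilon^2).
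$$
Since $H(t)+\tau\dot H(t)=H(t+\tau)+O(\epsilon^2)$, we get
$$
\dotex\hrho=\LL_{t+\tau}(\hrho)+O(\epsilon^2).
$$
Hence $\Delta(t)=\rho(t+\tau)-\hrho(t)$ satisfies~\eqref{eq:Delta} with
generator $\LL_{t+\tau}$ and a Hermitian remainder $O(\epsilon^2)$.
Also $\LL_t(\rho_s(0))=-\imath[H(t),\rho_s(0)]$ is bounded,
so~\eqref{eq:contr} gives $\rho(t)-\rho_s(0)=O(\epsilon)$ on $[0,\tau]$.
In particular $\Delta(0)=O(\epsilon)$. The proof of
Theorem~\ref{thm:main} now gives, on $[0,T/\epsilon]$,
\begin{align*}
\rho(t+\tau)-\rho_s(t)&=O(\epsilon),\\
y(t+\tau)-y_s(t)&=O(\epsilon^2)+O(e^{-t/\tau}).
\end{align*}
As $\dot\rho_s=O(1)$ and $\dot y_s=O(\epsilon)$, the delay can be
dropped. The $O(\epsilon)$ estimate on the state, and~\eqref{eq:outO}
after the initial layer, therefore remain valid.

\section{A two-level example}\label{sec:ex}

Take $N=1$ and $H=\Omega(\ket{g_1}\bra e+\ket e\bra{g_1})$ with
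$\Omega>0$. Then $\eta=\tau\Omega$, $\rho_s=\ket{g_1}\bra{g_1}$ is
constant, and $y_s=2\tau\Omega^2$. The remainder in~\eqref{eq:key}
reduces to $r=-\imath\eta^2[H,\rho_s]=\eta^2\LL(\rho_s)$. Thus
$\LL(\hrho+\eta^2\rho_s)=0$, and we recover the familiar stationary
state of resonance fluorescence and its output:
$$
\rho=\frac{\hrho+\eta^2\rho_s}{1+2\eta^2},\qquad
y=\frac{y_s}{1+2\eta^2}.
$$
This state is within $O(\epsilon^2)$ of $\hrho$. It differs from
$\rho_s$ at order $\epsilon$, through the coherence
$\bket{e|\rho|g_1}=-\imath\eta/(1+2\eta^2)$.

\section*{Conclusion}

For one unstable level, the slow master equation is the original one
with jump operators $Q_k(1-\imath\tau H)$. The factor $1-\imath\tau H$
commutes with the Hamiltonian and is nearly unitary, so it carries slow
solutions to approximate solutions of the original equation. This gives
both the state and the output statements of~\cite{MR}, with explicit
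constants. The argument uses the fact that all optical coherences decay
at the same rate $1/\tau$. Several excited levels with different
lifetimes would call for a different choice of $W$.

\appendix[Contraction of the trace norm]

We recall the proof of a classical fact. Consider a generator
$$
\MM_t(X)=GX+XG^\dag+\tr{AX}\sigma,
$$
where $G$ is continuous in $t$, $A=-G-G^\dag\geq0$, and $\sigma$ is a
density matrix. Equation~\eqref{eq:full2} has this form with
$G=-\imath H-P/\tau$. So does~\eqref{eq:slow2}, on the span of the
$\ket{g_k}$, with $G=-\imath\overline H-\tau HPH$.

The propagator $\Phi_{t,s}$ of $\MM_t$, $t\geq s$, preserves the trace
because $\tr{\MM_t(X)}=0$. It also preserves positivity. Indeed, the
first two terms generate maps $X\mapsto VXV^\dag$, the last term is a
positive map, and the Dyson series in that term is a sum of integrals of
compositions of such maps. Density matrices therefore remain density
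matrices.

Splitting a Hermitian $X$ into its positive and negative parts $X_\pm$,
we get
$$
\|\Phi_{t,s}X\|_1\leq\tr{X_+}+\tr{X_-}=\|X\|_1 .
$$
By variation of constants, if $\dotex X=\MM_t(X)+F$ with $X$ and $F$
Hermitian, then
\begin{equation}\label{eq:contr}
\|X(t)\|_1\leq\|X(0)\|_1+\int_0^t\|F(s)\|_1\,ds .
\end{equation}

\end{document}
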